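\documentclass[aps,letterpaper]{revtex4}

\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Logarithmic periodicity and quasiperiodicity of the critical amplitudes in type-I intermittent chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical relations of type-I intermittency are derived for interval maps whose laminar channel is formed by a corner with slopes $\alpha<1<\beta$ and whose reinjection is sufficiently expanding. The mean laminar length, the Lyapunov exponent and the attractor moments are expressed through continuous functions of two logarithmic phases, with errors that vanish as a power of the control parameter. The leading amplitudes themselves oscillate. They are log-periodic when $\ln\alpha/\ln\beta$ is rational; otherwise typical averages carry two incommensurate frequencies. For the piecewise linear map of Shobu, Ose and Mori the amplitudes follow from exact series, and that of the laminar length is proved to oscillate whenever the reinjection branch has width $b<(3-\sqrt5)/2$. Band attractors accumulate at the bifurcation above this value, and stable periodic orbits do so exactly when $b>\sqrt2-1$. Random reinjection removes the oscillation from the leading term of the laminar length.
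\end{abstract}

\maketitle

Close to a bifurcation, the statistical properties of a dynamical system obey critical relations in the control parameter $\epsilon$. When the underlying scale invariance is discrete, the amplitudes in these relations may be periodic functions of $\ln\epsilon$ \cite{Sornette}. Such functions are rarely known in closed form and are often computed perturbatively \cite{Derrida}.

Type-I intermittency \cite{Pomeau} arises when two fixed points merge and leave a narrow channel, which orbits cross slowly between bursts. The smooth scaling laws for a tangent channel were worked out by Hirsch, Huberman and Scalapino \cite{Hirsch}. Homburg and Young \cite{Homburg} described the quadratic channel by limit return maps depending on one phase, and proved that the burst frequency is of order $\sqrt\epsilon$ on parameter sets of positive density. If the fixed point is lost where the map is not smooth, a situation also called type V, the laminar length grows only logarithmically \cite{Bauer}.

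Shobu, Ose and Mori (SOM) \cite{Shobu} solved a piecewise linear map with a corner in its channel, along a sequence of parameters that give Markov partitions. Cavalcante and Rios Leite \cite{CRL} found numerically that between these values the averages oscillate periodically in $\ln\epsilon$. They related the oscillation to the Markov partitions and left its analytical prediction open.

Here the fine structure is derived for all small $\epsilon$, and for nonlinear maps with a general corner. No Markov partition is needed. Each side of the corner supplies its own logarithmic phase, and the two phases are locked in the SOM map because its slopes are reciprocal. For a typical pair of slopes log-periodicity fails and is replaced by quasiperiodicity. All results are analytical.

The SOM map is
\begin{equation}
f(x)=\begin{cases}
ax+b, & 0\le x\le c,\\
1-(1-b-x)/a, & c<x\le 1-b,\\
(1-x)/b, & 1-b<x\le1,
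\end{cases}
\label{eq:som}
\end{equation}
with $0<b<1/2$, $a=1-2b+\epsilon$ and $c=(1-b)/(1+a)$. Its first two pieces satisfy $f_2(x)=1-f_1^{-1}(1-x)$. After $n$ steps the orbit of $0$ lands on the corner $c$, or on the point $1/2$, when $\epsilon$ solves, respectively,
\begin{equation}
\epsilon_n=b(1+a)a^n,\qquad \epsilon_n^*=2b\,a^n .
\label{eq:epsn}
\end{equation}
The $\epsilon_n$ are the Markov values of Ref.~\cite{Shobu}. At these values the mean laminar length is asymptotic to $n$, while the Lyapunov exponent and $\langle x\rangle-1/2$ decay as $1/n$.

More generally, let $f$ be a continuous map of $[0,1]$ with pieces $f_1,f_2,f_3$ on $[0,c]$, $[c,d]$, $[d,1]$, such that $f(d)=1$ and $f(1)=0$. The points $c,d$ are $C^3$ functions of $\epsilon$. Each piece extends slightly beyond its interval as a $C^3$ function of $(x,\epsilon)$, with $f_1',f_2'>0>f_3'$. A subscript $0$ will indicate $\epsilon=0$. At that value, $f(x)>x$ on $[0,d_0]$ except at the fixed corner $c_0\in(0,d_0)$, where the slopes are $\alpha<1<\beta$. The channel opens as $f(c)-c=\eta\epsilon+O(\epsilon^2)$, with $\eta>0$. One example is the \emph{skew map}, which has affine pieces, $c=1/2$, $f(c)=1/2+\epsilon$, and arbitrary fixed slopes $\alpha<1<\beta$.

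The laminar event starting at a reinjected point $x$ has length $T(x)=\min\{k\ge0:f^k(x)>d\}$. The next reinjected point is $R(x)=f^{T(x)+1}(x)$. Write $\langle l\rangle$ for the mean of $T$ over successive reinjections, including events of length zero. Write $\lambda$ for the Lyapunov exponent of $f$, and $\langle\varphi\rangle$ for the time average of a $C^1$ observable, such as a power of $x$. The standing hypothesis is

\medskip
\noindent(H) \emph{Either $|R'|$ is bounded below by a constant larger than $2$ for all small $\epsilon>0$, or $f$ is the SOM map with $b<b_1=(3-\sqrt5)/2\approx0.382$.}
\medskip

\noindent It is shown below that the skew map satisfies (H) when $\beta(1-\alpha)<\alpha$. The range for the SOM map includes the values $b=0.2$ and $0.3$ used in Ref.~\cite{CRL}. Throughout, $C$ denotes constants independent of small $\epsilon$, and $\asymp$ means that a ratio lies between $1/C$ and $C$.

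The two phases come from linearizing the two sides of the corner. The extensions of $f_1$ and $f_2$ have fixed points $p_1>c>p_2$ near $c_0$, with multipliers $\alpha_\epsilon$ and $\beta_\epsilon$. Let $u,v$ be their Koenigs coordinates,
\[
u\circ f_1=\alpha_\epsilon u,\qquad v\circ f_2=\beta_\epsilon v,\qquad -u'(p_1)=v'(p_2)=1 .
\]
One has $\ln|u'(x)|=\sum_{n\ge0}\ln[f_1'(f_1^nx)/\alpha_\epsilon]$, and a similar series in $f_2^{-1}$ for $v$. These series and their first derivatives converge geometrically, so $u'$ and $v'$ are $C^1$ in $(x,\epsilon)$. Set
\[
B(x)=\log_{\alpha_\epsilon}\frac{u(x)}{u(0)}\quad(x\le f(c)),\qquad
A(x)=\log_{\beta_\epsilon}\frac{v(x)}{v(1)}\quad(x\ge c),
\]
and extend $A$ to $x<c$ by $A(f(x))=A(x)+1$. Then
\begin{equation}
T=\lfloor-A\rfloor,\qquad R=\Gamma\circ A,
\label{eq:TR}
\end{equation}
where $\Gamma$ is the function of period one with $\Gamma(A(z))=f_3(z)$ for $d<z\le1$.

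Since $u(c)=\eta\epsilon/(1-\alpha)+O(\epsilon^2)$ and $v(c)=\eta\epsilon/(\beta-1)+O(\epsilon^2)$, the numbers $B(c)$ and $-A(c)$ differ by $O(\epsilon\ln\epsilon^{-1})$ from
\begin{equation}
\theta_1(\epsilon)=\frac1{|\ln\alpha|}\ln\frac{(1-\alpha)u_0(0)}{\eta\epsilon},\qquad
\theta_2(\epsilon)=\frac1{\ln\beta}\ln\frac{(\beta-1)v_0(1)}{\eta\epsilon}.
\label{eq:phases}
\end{equation}
Let $\Theta$ be the closure of the values of $\theta(\epsilon)=(\theta_1,\theta_2)$ on the torus $\mathbb R^2/\mathbb Z^2$. It is a circle if $\ln\alpha/\ln\beta$ is rational, and the whole torus otherwise.

On $[c,f(c)]$ both coordinates are defined, and $dv/du=-1+O(\epsilon)$. Hence for $x\le c$ one has $A=\Phi_\epsilon(B-B(c))+A(c)$, with $\Phi_\epsilon(\zeta+1)=\Phi_\epsilon(\zeta)+1$. On $[0,1]$ the function $\Phi_\epsilon$ has bounded second derivative, and differs in the $C^1$ norm by $O(\epsilon)$ from
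\begin{equation}
\Phi(\zeta)=\log_\beta\Big[1+(\beta-1)\frac{1-\alpha^\zeta}{1-\alpha}\Big],\qquad0\le\zeta\le1 .
\label{eq:Phi}
\end{equation}
Extend $\Phi$ by $\Phi(\zeta+1)=\Phi(\zeta)+1$. It is strictly concave on $[0,1]$, and its derivative jumps by the factor $\beta/\alpha$ at the integers. Define the limit return maps by
\begin{equation}
R_\theta=\Gamma_0\circ A_\theta,\qquad
A_\theta(x)=\begin{cases}\Phi(B_0(x)-\theta_1)-\theta_2,&x<c_0,\\ A_0(x),&x>c_0.\end{cases}
\label{eq:limit}
\end{equation}
They depend on $\theta$ only modulo $\mathbb Z^2$.

A limit laminar event starting at $x$ ends at $z=f_3^{-1}(R_\theta(x))$, all maps being taken at $\epsilon=0$. For $x>c_0$ it is the orbit from $x$ to $z$. For $x<c_0$ it consists of the entire forward orbit of $x$ under $f_1$ and the entire backward orbit of $z$ under $f_2$. Let $S_\theta(x)$ be the convergent sum of $\varphi-\varphi(c_0)$ over this event, and let $\chi$ be the indicator of $[0,c_0]$. Given an invariant density $h_\theta$ of $R_\theta$, put
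\begin{equation}
\begin{aligned}
m&=\int\chi\,h_\theta, & q&=\int\big(\lfloor-A_\theta\rfloor-(\theta_1+\theta_2)\chi\big)h_\theta,\\
H&=\int\ln|R_\theta'|\,h_\theta, & X_\varphi&=\int S_\theta\,h_\theta .
\end{aligned}
\label{eq:amplitudes}
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{Assume \emph{(H)}. For small $\epsilon>0$, $R$ has a unique invariant probability density $h_\epsilon$; it is ergodic and $h_\epsilon\asymp1$. For $\theta\in\Theta$, $R_\theta$ has a unique invariant probability density $h_\theta$ of bounded variation, and $h_\theta\asymp1$. The functions \eqref{eq:amplitudes} are H\"older continuous on $\Theta$. Evaluate them at $\theta(\epsilon)$ and put $N=\theta_1(\epsilon)+\theta_2(\epsilon)$. Then, for almost every initial condition,}
\begin{equation}
\langle l\rangle=Nm+q+O(\epsilon^{1/7}),\qquad
\lambda=\frac{H+O(\epsilon^{1/7})}{Nm+q+1},\qquad
\langle\varphi\rangle=\varphi(c_0)+\frac{X_\varphi+O(\epsilon^{1/7})}{Nm+q+1}.
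\label{eq:law}
\end{equation}

Since $N$ is an affine function of $\ln\epsilon^{-1}$, the critical amplitudes are $m$, $H/m$ and $X_\varphi/m$. The exponent $1/7$ has not been optimized. The proof follows the variation method of Lasota and Yorke \cite{Lasota}, with a coupling argument of the kind used by Liverani \cite{Liverani} and a comparison in the manner of Keller \cite{Keller}. The main work is to make it uniform in $\epsilon$, although the number of branches diverges and, in the SOM map, $R$ may contract.

Call \emph{branches} the intervals on which $T$ is constant, and \emph{cuts} the points separating them. The map $R$ decreases on each branch. Every branch except possibly the leftmost is \emph{full}, that is, mapped onto $(0,1)$. The last branch is $J_0=(d,1]$. Each branch contains at most one preimage of the corner, called a \emph{kink}. Put $g=1/|R'|$. The formulas above give $A'\asymp1/(|x-c|+\epsilon)$, and $|A''|\le CA'^2$ away from kinks. Therefore $g\asymp|x-c|+\epsilon$, and $g$ is uniformly Lipschitz between cuts and kinks. Moreover, $g$ varies by a bounded factor over two adjacent branches, and a full branch has length $\asymp g$.

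For affine pieces the slopes can be estimated directly, since $u=p_1-x$ and $v=x-p_2$. Suppose $x\le c$ makes $j$ steps with $f_1$ to $y\in(c,f(c)]$, and then $k$ steps with $f_2$ to $z\in J_0$. Then
\begin{equation}
(1-d)|R'(x)|=\alpha_\epsilon^j\beta_\epsilon^k=\frac{u(y)\,v(z)}{u(x)\,v(y)}
>\frac{\alpha_\epsilon\,u(c)\,v(1)}{\beta_\epsilon^2\,v(c)\,u(0)} .
\label{eq:slope}
\end{equation}
For $x>c$ one has $j=0$ and $|R'|\ge1/(1-d)$. In the skew map these bounds tend to $2\alpha/[\beta(1-\alpha)]$ and $2\beta/(\beta-1)$, which proves the claim made after (H).

In the SOM map, $u(0)=v(1)=p_1$ and $u(c)=v(f(c))=v(c)/a$. The right side of Eq.~\eqref{eq:slope} is then $a^2$, so $g=b\,a^{k-j}$ with $k-j\ge-1$. Let $P$ be the set where $k-j=-1$. For $x\in P$,
\[
p_1\ge u(x)=a^{-k-1}u(y)\ge a^{-k}u(c)\ge a^{-k}v(y)=v(z)>ap_1 .
\]
Thus $a^{-k}u(c)$ is the only number of this form in $(ap_1,p_1]$; write it as $p_1-r$. It follows that $x\le r$ and $1-z\ge r$, so
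\begin{equation}
P\subset[0,r],\qquad R(P)\subset[r/b,1].
\label{eq:P}
\end{equation}
Apart from finitely many points, which can be ignored, $P$ is never visited twice in succession.

Let $L$ be the transfer operator of $R$, and let $\Var$ denote variation on the whole line, functions being zero outside $[0,1]$. Call an interval $I$ \emph{long} if it contains a full branch, or if it contains one cut and its part to the right of the cut is mapped over $J_0$. The bounds on $g$ give $L1\ge L1_{J_0}\ge1/C$ and, for long $I$,
\begin{equation}
\Var(L1_I)\le C|I|,\qquad L^21_I\ge|I|/C .
\label{eq:long}
\end{equation}
Any other interval is \emph{short}. It is split by at most one cut into a left part $I_-$ and a possibly empty right part $I_+$, with $R(I_+)\subset J_0$. On it $g\ge|I|/C$.

We claim that there are a constant $\kappa<1$ and weights $\omega(I)\in[1/C,1]$ such that, for every short $I$:
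\begin{itemize}
\item[(a)] $L1_I$ is a positive superposition of indicators of intervals $J$, whose total weight (the same superposition of the numbers $\omega(J)$) is at most $\kappa\,\omega(I)+C|I|$;
\item[(b)] $R(I)$ contains an interval $J$ with $|J|/\omega(J)\ge|I|/[\kappa\,\omega(I)]$.
\end{itemize}
In the first case of (H), take $\omega=1$ and $\kappa<1$ with $2g\le\kappa$. Decompose $L1_I$ into the components of its level sets. Since $g$ has at most one jump on each of $I_\pm$, the total weight is $\frac12\Var(L1_I)\le2\sup g+C|I|$. The longer of $I_\pm$ gives (b).

For the SOM map, let $\omega$ equal $\omega_1=b/\kappa$ on intervals contained in $J_0$, $\omega_2=(b+ab\,\omega_1)/\kappa$ on the other intervals disjoint from $P$, and $1$ on the rest. For $\kappa$ near $1$ these satisfy $\omega_1\le\omega_2\le1$. The exponent $k-j$ has the parity of $T$, which alternates between adjacent branches. Thus $g\le b$ on even branches, while on odd branches $g=b/a$ on $P$ and $g\le ab$ elsewhere.

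On each of $I_\pm$, the function $g$ takes at most two values. Write its contribution to $L1_I$ as the smaller value on the whole image, plus the excess on the image of the part where $g$ is larger. Then $I_+$ contributes a weight of at most $\omega_1\max g$, and $I_-$ at most $\max g$. If $I_-$ meets $P$, it contributes at most $ab+(b/a)\omega_2$, by Eq.~\eqref{eq:P}. The total is therefore bounded by
\[
\begin{array}{ll}
b & \text{if } I\subset J_0,\\
b+ab\,\omega_1 & \text{if } I\cap P=\emptyset,\\
b+(b/a)\omega_1 & \text{if } I_+ \text{ meets } P,\\
ab+(b/a)\omega_2+b\,\omega_1\quad & \text{if } I_- \text{ meets } P.
\end{array}
\]
The first two bounds are $\kappa\omega_1$ and $\kappa\omega_2$. At $\kappa=1$ and $\epsilon=0$ the last two are $b+b^2/a$ and $b+b^2/a-b^2(1-b)$. Now $b+b^2/(1-2b)<1$ exactly when $b<b_1$. So for some $\kappa<1$ and all small $\epsilon$, (a) holds without the term $C|I|$. The same superposition of the lengths $|J|$ equals $|I|$, and (b) follows. The inequality $b+b^2/a<1$ is a form of the harmonic mean condition on slopes at a periodic turning point \cite{Eslami,Li}.

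By Eq.~\eqref{eq:long}, (a) also holds for long intervals. Iterate it, using conservation of mass, and integrate over the level sets of the positive and negative parts of a function $h$. This gives
\begin{equation}
\Var(L^nh)\le C\kappa^n\Var h+C\|h\|_1 .
\label{eq:LY}
\end{equation}
A probability density with $\Var h\le M$ is at least $1/2$ on some interval of length at least $1/(4M)$. Starting from this interval, (b) leads to a long one within a number of steps bounded in terms of $M$. Each step reduces the height by a bounded factor. With Eq.~\eqref{eq:long} and $L1\ge1/C$, it follows that for each sufficiently large $n$, $L^nh$ has a positive lower bound depending only on $M$ and $n$.

Fix $M$ and $n$ so large that Eq.~\eqref{eq:LY} also gives $\Var(L^nh)\le M/2$. Then $L^nh=\sigma+(1-\sigma)h'$ for a small fixed $\sigma>0$, where $h'$ is again a probability density with $\Var h'\le M$. The constant part cancels in differences. Every function $w$ of zero mean is a multiple, of size $O(\Var w)$, of a difference of two such densities. Iteration therefore yields
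\begin{equation}
\|L^nw\|_1\le Ce^{-n/C}\Var w\qquad\text{when }\textstyle\int w=0 .
\label{eq:mix}
\end{equation}
Hence $L^nh\to h_\epsilon\int h$ for all integrable $h$, with $\Var h_\epsilon\le C$ and $h_\epsilon\asymp1$. This proves the assertions about $h_\epsilon$.

Next, let another map $\tilde R$ preserve a density $\tilde h$, with $\int\tilde h=1$ and $\Var\tilde h\le C$. Put $\Delta=\int|R-\tilde R|$ and $w=L\tilde h-\tilde h$. Then $\Var w\le C$, and for Lipschitz $\psi$,
\[
\Big|\int\psi w\Big|=\Big|\int(\psi\circ R-\psi\circ\tilde R)\,\tilde h\Big|\le C\Delta\,\mathrm{Lip}(\psi).
\]
Smoothing $w$ on a scale $s$ gives $\|w\|_1\le C(s+\Delta/s)$, so $\|w\|_1\le C\sqrt\Delta$. Bound each term of $h_\epsilon-\tilde h=\sum_{n\ge0}L^nw$ by the smaller of this estimate and Eq.~\eqref{eq:mix}. The result is
\begin{equation}
\|h_\epsilon-\tilde h\|_1\le C\Delta^{1/3}.
\label{eq:compare}
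\end{equation}

To apply this, take $\theta$ near $\theta(\epsilon)$ and put $\delta=\sqrt\epsilon+|\theta-\theta(\epsilon)|$. Let $E$ be the set where $|x-c_0|\le\delta$, or where $A_\theta$ or (for $x<c_0$) $B_0-\theta_1$ is within $C\delta$ of an integer. The lengths of the branches decrease geometrically towards $c_0$, so $|E|=O(\delta)$. Outside $E$ the relevant coordinate, $u$ or $v$, differs from its limit by a relative error $O(\sqrt\epsilon)$. Equations \eqref{eq:TR}--\eqref{eq:limit} then give
\[
T=\lfloor-A_\theta\rfloor,\qquad R-R_\theta=O(\delta),\qquad\ln|R'|-\ln|R_\theta'|=O(\delta).
\]
Outside $E$, the sum of $\varphi-\varphi(c_0)$ over $x,\dots,f^T(x)$ also equals $S_\theta+O(\delta)$. Indeed, it has $O(\ln\epsilon^{-1})$ terms. Forward orbits of $f_1$ differ from their limits by $O(\epsilon)$, the $i$th backward iterate of the exit point differs by $O(\epsilon+\delta\beta^{-i})$, and the omitted tails are $O(\epsilon)$.

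In particular, $\int|R-R_\theta|=O(\delta)$. Every $\theta\in\Theta$ is a limit of phases $\theta(\epsilon)$ with $\epsilon\to0$. Along such a sequence, Helly's theorem gives a limit of the $h_\epsilon$ which is invariant under $R_\theta$ and obeys the same bounds. Equation \eqref{eq:compare} shows that it is unique, that it is H\"older continuous in $\theta$ in the $L^1$ norm, and that $\|h_\epsilon-h_{\theta(\epsilon)}\|_1\le C\epsilon^{1/6}$. The integrands in Eq.~\eqref{eq:amplitudes} have at most a logarithmic singularity at $c_0$. The same comparison, made between two limit maps, therefore gives the H\"older continuity of the four functions.

By the ergodic theorem, $\langle l\rangle=\int Th_\epsilon$. A time average for $f$ is the $h_\epsilon$-mean of the sum over $x,\dots,f^T(x)$, divided by $\langle l\rangle+1$. For $\lambda$ this sum is $\ln|R'|$. Now take $\theta=\theta(\epsilon)$. All integrands are $O(\ln\epsilon^{-1}+|\ln|x-c_0||)$, so replacing them and $h_\epsilon$ by their limits costs $O(\epsilon^{1/6}\ln\epsilon^{-1})$. This proves Theorem 1.

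It remains to see that the amplitudes really oscillate. For the SOM and skew maps they can be computed from step-function densities of the type found by Kopf and G\'ora \cite{Kopf,Gora}. Here $c_0=1/2$, and $R$, $g$, $h$ now refer to a limit map, so that $a=1-2b$. The bounds on $g$ and Eq.~\eqref{eq:P} pass to the limit.

All kinks have the same image $x_1=\Gamma_0(-\theta_2)$. Let $x_2=R(0+)$. Differentiating $Lh=h$ in the sense of measures on $(0,1)$ gives
\[
Dh=-R_*(g_+Dh)+K_1\delta_{x_1}-K_2\delta_{x_2}.
\]
Here $g_+$ is the right limit of $g$, mass at cuts or at $1/2$ is not transported, and
\begin{equation}
K_1=\sum_{\text{kinks }x}[g(x-)-g(x+)]\,h(x-),\qquad K_2=g(0+)h(0+).
\label{eq:K}
\end{equation}
A source is absent if its $x_i$ is $0$ or $1$. Otherwise $K_i>0$, because $g$ decreases across a kink.

Let $g_n(x)$ be the product of $g_+$ over $x,\dots,R^{n-1}x$. It decays geometrically, by (H) and Eq.~\eqref{eq:P}. Iteration gives
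\begin{equation}
Dh=\sum_{n\ge0}(-1)^n\big[K_1g_n(x_1)\,\delta_{R^nx_1}-K_2g_n(x_2)\,\delta_{R^nx_2}\big],
\label{eq:density}
\end{equation}
where an orbit is stopped once it reaches a cut or $1/2$. Thus $h$ is explicit in terms of $h(0+)$, $K_1$ and $K_2$. These numbers are fixed by the linear equations \eqref{eq:K} and $\int h=1$. Indeed, any solution has $D(Lh-h)=0$, hence is invariant, hence equals $h_\theta$.

Put $\tau(x)=\int_0^x(\chi-\frac12)=\frac12\min(x,1-x)$. Integration by parts in Eq.~\eqref{eq:density} gives the exact amplitude of the laminar length,
\begin{equation}
m=\tfrac12-K_1F(x_1)+K_2F(x_2),\qquad F(x)=\sum_{n\ge0}(-1)^ng_n(x)\,\tau(R^nx).
\label{eq:m}
\end{equation}
Grouping the terms in pairs,
\begin{equation}
F(x)=\sum_{n\ge0}g_{2n}(x)\,Q(R^{2n}x),\qquad Q(x)=\tau(x)-g_+(x)\,\tau(Rx),
\label{eq:Q}
\end{equation}
with $Q=\tau$ at a stopping point.

The sign of $Q$ can be read from the branch $(x',x'')$ containing $x$. If $x>1/2$, the branch is affine and $g\,R(x)=x''-x$. If $x<1/2$ and the branch is full, then $g_+(1-R(x))\le x-x'$, because $g$ does not increase along it. Therefore
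\begin{equation}
Q(x)\ge\tfrac12(1-x'')\quad(x>\tfrac12),\qquad Q(x)\ge\tfrac12x'\quad(x<\tfrac12,\text{ full branch}).
\label{eq:sign}
\end{equation}
On the closed curve $\mathcal C$ given by $\theta_2=\Phi(-\theta_1)$ modulo one, the leftmost branch is full too, and the source at $x_2$ is absent. Consequently
\begin{equation}
m\le\tfrac12\quad\text{on }\mathcal C\cap\Theta.
\label{eq:curve}
\end{equation}

In the SOM map, Eq.~\eqref{eq:phases} reduces to the single phase
\begin{equation}
\theta=\theta_1=\theta_2-1=\frac{\ln[2b(1-b)/\epsilon]}{|\ln(1-2b)|}.
\label{eq:somphase}
\end{equation}
Modulo one, it tends to $0$ along $\epsilon_n$. Along $\epsilon_n^*$ it tends to the number $\theta^*\in(0,1)$ defined by $a^{\theta^*}=2a/(1+a)$.

\medskip
\noindent\textbf{Theorem 2.} \emph{For the SOM map with any $0<b<b_1$, the functions in Eq.~\eqref{eq:law} have period $|\ln(1-2b)|$ in $\ln\epsilon$, and $m(\theta^*)<m(0)=1/2$. In particular, $\langle l\rangle/\ln\epsilon^{-1}$ has no limit as $\epsilon\to0$.}
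\medskip

Periodicity follows from Eq.~\eqref{eq:somphase}. At $\theta=0$ both sources are absent and $h=1$. Equation \eqref{eq:Phi} gives $\Phi(1-\theta^*)=\theta^*$, so the phase $\theta^*$ lies on $\mathcal C$. There $x_1=1/(1+a)>1/2$, and it suffices to show $Q(x_1)>0$. If $x_1\le1-b$, this follows from Eq.~\eqref{eq:sign}, or from $Q=\tau$ at a cut. If $x_1>1-b$, then $R(x_1)=a/[b(1+a)]$, which exceeds $1/2$ precisely when $b<b_1$. Then $b\,\tau(Rx_1)<b\,R(x_1)/2=\tau(x_1)$, and the theorem is proved.

For $b=1/4$ the series can be summed. At $\theta^*$ the point $x_1=2/3$ is fixed, with slope $-8$, and $K_1=\frac34h(0+)$. Hence $h=9/11$ for $x<2/3$ and $h=15/11$ for $x>2/3$. Summing geometric series in Eq.~\eqref{eq:amplitudes}, with $\varphi(x)=x$, gives $(m,H,X_\varphi)=(\frac12,3\ln2,\frac38)$ at phase $0$ and $(\frac9{22},\frac{30}{11}\ln2,\frac{31}{88})$ at phase $\theta^*$. With $\ell=\log_2\epsilon^{-1}$, the limits are
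\[
\begin{array}{c|ccc}
 & \ \langle l\rangle/\ell\ & \ \lambda\,\ell\ & \ (\langle x\rangle-\frac12)\,\ell\\ \hline
\text{along }\epsilon_n & 1 & 3\ln2 & 3/8\\
\text{along }\epsilon_n^* & 9/11 & \frac{10}3\ln2 & 31/72
\end{array}
\]
Here all three averages studied in Ref.~\cite{CRL} oscillate at leading order. Interpolation between the Markov values misses a fixed fraction of each, however small $\epsilon$ is.

For a general corner the two phases advance at different rates.

\medskip
\noindent\textbf{Theorem 3.} \emph{Assume \emph{(H)}.}

\noindent(i) \emph{If $\ln\alpha/\ln\beta$ is rational, the functions in Eq.~\eqref{eq:law} are periodic in $\ln\epsilon$. The amplitude $X_\varphi/m$ is nonconstant for all $\varphi$ outside a meager subset of $C^1[0,1]$.}

\noindent(ii) \emph{If the ratio is irrational, they are quasiperiodic with frequencies $1/|\ln\alpha|$ and $1/\ln\beta$. For all $\varphi$ outside a meager set, $X_\varphi/m$ has no period at all.}

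\noindent(iii) \emph{For the skew map with irrational ratio, the amplitude $m$ of the laminar length has no period.}
\medskip

The skew map with $\alpha=3/4$ and $\beta=2$ is a concrete case of (iii). The periodicity and quasiperiodicity statements follow from Eq.~\eqref{eq:phases}. Suppose the ratio is irrational and a continuous function on the torus is periodic along $\theta(\epsilon)$. By density it is invariant under a translation of infinite order. The closure of the group generated by this translation contains a circle, so the function is constant along some rational direction $e=(e_1,e_2)$. In the rational case, let $e$ be the direction of $\Theta$.

For each $e$, the observables for which $X_\varphi/m$ is constant along $e$ form a closed subspace of $C^1$. There are countably many directions, so (i) and (ii) follow once each subspace is shown to be proper. If $\varphi$ is supported in $(d_0,1)$, then $X_\varphi=\int(\varphi\circ f_3^{-1})h_\theta$. If the subspace were all of $C^1$, then $h_\theta/m$, and hence $h_\theta$, would be constant along $e$. We show that this is impossible.

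Let $\nu$ and $\tilde\nu$ be the densities on the circle obtained by transporting $\chi h_\theta$ with $B_0$ and $A_\theta$, respectively. They are positive and of bounded variation, and
\begin{equation}
\tilde\nu\big(\Phi(\zeta-\theta_1)-\theta_2\big)\,\Phi'(\zeta-\theta_1)=\nu(\zeta),\qquad
h_\theta=L^+h_\theta+(\Gamma_0)_*\tilde\nu .
\label{eq:nu}
\end{equation}
Here $L^+$ is the contribution of the branches in $x>c_0$, which does not depend on $\theta$. So $h_\theta$ alone determines both $\nu$ and $\tilde\nu$, and both are constant along $e$. If $e_1e_2\ne0$, move along $e$ to a point where $\nu$ is continuous at $\theta_1$ and $\tilde\nu$ is continuous at $-\theta_2$. This is possible because jumps are countable. The jump of $\Phi'$ then contradicts Eq.~\eqref{eq:nu}.

The two axis directions arise only when $\Theta$ is the whole torus. If $e_1=0$, Eq.~\eqref{eq:nu} makes $\tilde\nu$ invariant under rotations, hence constant, and $\nu$ then jumps at $\theta_1$. If $e_2=0$, it makes $\nu$ constant, and $\tilde\nu$ then has a single jump, at $-\theta_2$. Choose $\theta$ so that $x_1=\Gamma_0(-\theta_2)$ lies in $(0,c_0)$ and neither $\theta_1$ nor $B_0(x_1)$ is an integer.

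In both cases $(\Gamma_0)_*\tilde\nu$ is continuous on $(c_0,1)$. The branches there are smooth and full, with $g\le1/2$. The total size of the jumps of $h_\theta$ on $(c_0,1)$ is therefore at most half of itself, and vanishes. Thus $L^+h_\theta$ is continuous on $(0,1)$. If $e_1=0$, then $h_\theta$ is continuous, so $\nu$ cannot jump at $\theta_1$. If $e_2=0$, then $h_\theta$ jumps at $x_1$ and nowhere else, so $\nu$ jumps at $B_0(x_1)$ and is not constant. These contradictions prove (i) and (ii).

For (iii), take $\theta_2=0$ and small $\theta_1>0$. The kinks coincide with cuts, so the source at $x_1$ is absent. The leftmost branch is $(0,\xi)$, with $\xi=(1-\alpha^{\theta_1})/2$, and $x_2=\xi/g(0+)$ lies in $(\xi,1/2)$. By Eq.~\eqref{eq:sign}, $Q(x_2)\ge\xi/2$, and $Q\ge0$ outside the leftmost branch. On that branch $g\,R(x)=\xi-x$, so $Q\ge-\xi/2$. Since $g\le1/2$, Eq.~\eqref{eq:Q} gives
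\[
F(x_2)\ge\frac\xi2\Big(1-\sum_{n\ge1}4^{-n}\Big)=\frac\xi3 .
\]
Hence $m(\theta_1,0)>1/2$ for all small $\theta_1>0$.

If $m$ had a period, it would be a function of $k_1\theta_1+k_2\theta_2$ modulo one, for coprime integers $k_1,k_2$. Going once around $\mathcal C$ changes this combination by $k_1-k_2$. If $k_1\ne k_2$, every value is attained on $\mathcal C$, and Eq.~\eqref{eq:curve} would give $m\le1/2$ everywhere. If $k_1=k_2$, then $m$ is a function of $\theta_1+\theta_2$. On $\mathcal C$ this sum is $\Phi(\zeta)-\zeta$ with $\zeta=-\theta_1$, and it takes all small positive values by strict concavity. In either case $m(\theta_1,0)\le1/2$ for small $\theta_1>0$, a contradiction. Theorem 3 is proved.

Changing $b$ in the SOM map does more than change the period. The map was described in Ref.~\cite{CRL} as chaotic for $\epsilon>0$, but this requires a restriction on $b$.

\medskip
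\noindent\textbf{Theorem 4.} \emph{For $b_1<b<1/2$ and all large $n$, there are parameter intervals adjacent to $\epsilon_n^*$ on which the SOM map has a forward invariant union of intervals of arbitrarily small total length. The first assertion of Theorem 1 then fails. Attracting periodic orbits occur at arbitrarily small $\epsilon>0$ if and only if $b>\sqrt2-1$.}
\medskip

At $\epsilon_n^*$, symmetry gives $f^{2n-1}(0)=1-b$. This orbit avoids the corner, using $f_1$ for $n$ steps and $f_2$ for $n-1$ steps. For nearby $\epsilon$ and small $x$, one therefore has $f^{2n-1}(x)=1-b+a(x-s)$. The number $s$ changes sign at $\epsilon_n^*$, because $f_1$ and $f_2$ increase with $a$. Two more iterations give
\begin{equation}
f^{2n+1}(x)=\begin{cases}(s-x)/b,&x\le s,\\ a(x-s)/b^2,&x\ge s.\end{cases}
\label{eq:V}
\end{equation}
For small $s>0$, the interval $[0,s/b]$ is mapped into itself if $a(1-b)\le b^2$. This holds for small $\epsilon$ when $b>b_1$. For small $s<0$ and $a<b^2$, the point $a|s|/(b^2-a)$ is an attracting fixed point of $f^{2n+1}$. The condition $a<b^2$ holds for small $\epsilon$ when $b>\sqrt2-1$. Conversely, if $b\le\sqrt2-1$, then $a>b^2$, and Eq.~\eqref{eq:P} gives $|(R^2)'|\ge a/b^2>1$. No attracting orbit can exist, and the theorem follows.

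Reinjection may also be random, as in some computations of Ref.~\cite{CRL}. Let the laminar events start at independent points with a bounded density $\rho$. The estimates for single events did not use (H), so the formula for $\langle l\rangle$ in Eq.~\eqref{eq:law} holds with $\rho$ in place of $h_\theta$. Now $m=\int\chi\rho$ is constant, and only the bounded term $q$ can oscillate.

For the SOM map with uniform $\rho$ the result is elementary. Take $a=1-2b$. On $x>1/2$ the mean of $\lfloor-A_\theta\rfloor$ is $a/(1-a)$. On $x<1/2$ one has $\lfloor-A_\theta\rfloor=\lfloor y-B_0\rfloor$ with $y=\theta+1+\Phi^{-1}(\theta)$, and $B_0$ exceeds $t$ with probability $a^t$. The mean there is $\lfloor y\rfloor-a^{y-\lfloor y\rfloor}/(1-a)$. Since $a^{\Phi^{-1}(s)}=1+a-a^{1-s}$ for $0\le s\le1$, it follows that
\begin{equation}
\langle l\rangle=n+\frac{1-b}{2b}\,(1-a^s)+O(\epsilon^{1/7}),\qquad\theta=n+s,\quad\theta^*-1\le s\le\theta^*,
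\label{eq:random}
\end{equation}
with $n$ an integer. The channel alone thus produces a bounded, scalloped modulation of $\langle l\rangle$. The unbounded modulation of Theorem 2 requires deterministic reinjection, through which the phase acts on the probability of entering the channel.

In summary, rescaling $\epsilon$ acts on the limit return maps as a linear flow on a torus, and the critical amplitudes are functions evaluated along this flow. This gives the analytical prediction sought in Ref.~\cite{CRL}, and shows that a single log-period is a resonance between the two slopes. Several questions remain. Additive noise is not treated here, nor are the averages for $b\ge b_1$. For the SOM map, nonconstancy of the amplitudes of $\lambda$ and $\langle x\rangle$ has been checked only at $b=1/4$, and the regularity of the series \eqref{eq:m} beyond H\"older continuity is not determined. For experiments, Eq.~\eqref{eq:law} indicates that data near a corner bifurcation should be fitted with an oscillating amplitude and with two frequencies, both fixed by the local slopes.

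\end{document}
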